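\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\case}[1]{\smallskip\emph{\underline{#1}}:}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Simple groups with polynomial invariants]{Simple groups with polynomial
rings of invariants in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac, Popov and Vinberg listed the irreducible complex representations of simple
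groups whose invariants form a polynomial ring, and found that none of them is
generically free. We prove that the same holds in prime characteristic for
every simple group not of type $A$, excluding characteristic 2 in types $B$,
$C$, $F_4$ and characteristics 2 and 3 in type $G_2$. For all simple groups,
all characteristics and all modules, we bound $\dim V/V^G$ when the invariants
are polynomial. Both results come from one observation: polynomial invariants
force the non-stable vectors to have codimension at most 2.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about a linear group $G \le \SL(V)$ is whether the
ring $k[V]^G$ can be generated by algebraically independent elements. When $G$
is a simple complex group and $V$ is irreducible, Kac, Popov and Vinberg
\cite{KPV} answered it with a short list, on which every representation has a
nontrivial generic stabilizer. Schwarz \cite{Schwarz} treated reducible
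representations. Popov \cite{Popov} showed that a semisimple complex group has
only finitely many such representations without trivial summands, and Knop and
Littelmann \cite{KL} bounded their dimension through the degrees of the
generators.

Garibaldi and Guralnick meet these rings in \cite[\S13]{GG15}. Nearly every
coincidence $k[V]^G = k[V]^H$ that they find is between polynomial rings, and
they point to the classification in characteristic zero. Since then, generic
stabilizers of irreducible modules have been determined in every characteristic
\cite{GL, GG20, GG22}, but we know of no analogue of \cite{KPV}. The classical
methods do not carry over. Slices are hard to use because stabilizers need not
be smooth or linearly reductive. The degree bounds are false: if $W$ is the
natural module of $\SL_2$ and $W^{[q]}$ is a Frobenius twist, then the
invariants of the 4-dimensional module $W \oplus W^{[q]}$ form a polynomial
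ring on one generator, of degree $q+1$.

We get around both difficulties with rational Chow groups, which do not see
finite stabilizers or inseparability. On the open set of stable vectors, the
Killing form gives a characteristic class of degree 2. This class is nonzero
when the non-stable vectors have codimension at least 3, whereas an open subset
of affine space has no such class. This is Theorem \ref{obstruction}. It is
modeled on the use of purity of the branch locus for finite groups
\cite{Serre}, with the equivariant Chow groups of Edidin and Graham \cite{EG}
in place of the fundamental group. What is left is to count weights in
half-spaces. That can be done by hand, and gives the dimension bound in
Theorem \ref{bound} and the main result, Theorem \ref{MT}. For example, the
only nontrivial irreducible modules of $E_8$ that can have polynomial
invariants, in any characteristic, are the Frobenius twists of the adjoint
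module.

The classification is not complete: in type $A$ and in the excluded
characteristics we obtain only the dimension bound. The paper also falls short
of the larger problem raised at the end of \cite{GG15}, the essential dimension
of $E_8$, on which it says nothing. See \S\ref{remain.sec}.

\subsection*{Notation and conventions}
The field $k$ is algebraically closed of characteristic $p \ge 0$. Modules are
rational and finite-dimensional. The group $G$ is connected, semisimple and
simply connected, with maximal torus $T$, root system $\Phi$, Weyl group $W$
and rank $\ell \ge 1$. Fundamental weights $\om_i$ are numbered as in
\cite{Bou}, and $L(\la)$ is the irreducible module of highest weight $\la$.
We treat $C_2$ as $B_2$ and $D_3$ as $A_3$. We call $p$ \emph{small} for $G$ if
$p = 2$ and $G$ has type $B$, $C$ or $F_4$, or if $p \in \{2,3\}$ and $G$ has
type $G_2$.

The letter $x$ always denotes a nonzero real cocharacter of $T$. The
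\emph{value} of a weight $\mu$ is $\pair{\mu,x}$, and $\mu$ is \emph{positive}
if its value is. We write $N(V)$ for the number of positive weights of $V$,
counted with multiplicity, and $r$ for the number of roots of positive value.
Both depend on $x$. We say that $V$ is \emph{wide} if
\[
N(V) \ge r + 3 \quad \text{for every $x$.}
\]

\section{Reminders on stable vectors and weights}

A vector $v \in V$ is \emph{stable} if its orbit is closed and its stabilizer is
finite. The stable vectors form an open set $V^s$. The group $G$ acts properly
on $V^s$, and the image of $V^s$ in $\Spec k[V]^G$ is open and is a geometric
quotient $V^s/G$; see \cite[Th.~1.10, Cor.~2.5, and App.~1]{GIT}. The next
estimate is standard.

\begin{lem}\label{codim}
If $V$ is wide, then $V \setminus V^s$ has codimension at least $3$ in $V$.
\end{lem}

\begin{proof}
For a cocharacter $x$, let $U_x$ be the sum of the weight spaces of value at
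most 0. By the Hilbert--Mumford criterion \cite[Th.~2.1]{GIT}, the set
$V \setminus V^s$ is the union of the sets $G \cdot U_x$, and there are only
finitely many subspaces $U_x$. Each $U_x$ has codimension $N(V)$ and is
invariant under a parabolic subgroup of codimension $r$. So $G \cdot U_x$ has
codimension at least $N(V) - r$.
\end{proof}

For $\la$ dominant, let $\Pi(\la)$ be the union of the $W$-orbits of the
dominant weights $\mu \le \la$. We use the following theorem of Premet
\cite{Premet}:
\begin{equation}\label{premet}
\parbox{4in}{\emph{If $G$ is simple, $p$ is not small, and $\la$ is restricted,
then the set of weights of $L(\la)$ is $\Pi(\la)$.}}
\end{equation}
(When $p=0$, all dominant weights count as restricted.) Beyond this, we need
the dimensions of just four families of modules, all in the tables of
\cite{Lubeck}:
\begin{equation}\label{dims}
\begin{array}{c|cccc}
G & B_2 & B_3 & C_4 & G_2 \\ \hline
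\la & \om_1+\om_2 & 2\om_3 & \om_3 & 2\om_1 \\
p & \ne 2,5 & \ne 2 & \ne 2,3 & \ne 2,3 \\
\dim L(\la) & 16 & 35 & 48 & 26 \text{ or } 27
\end{array}
\end{equation}

\section{An obstruction in codimension 2}

\begin{thm}\label{obstruction}
Let $V$ be any $G$-module such that $V \setminus V^s$ has codimension at least
$3$ in $V$. Then there is no finite surjective morphism from an affine space to
$\Spec k[V]^G$. In particular, $k[V]^G$ is not a polynomial ring.
\end{thm}

\begin{proof}
Write $\CH^2$ for the Chow group of codimension 2 cycles with coefficients in
$\Q$. Removing a closed invariant subset of codimension at least 3 does not
change the equivariant group $\CH^2_G$. Together with homotopy invariance and
\cite[Prop.~6]{EG}, this gives
\[
\CH^2_G(V^s) = \CH^2_G(V) = \CH^2_G(\Spec k) = \Sym^2(X^*(T) \ot \Q)^W \ne 0.
\]
For a proper action with a geometric quotient, in any characteristic, the
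rational equivariant Chow groups are the rational Chow groups of the quotient
\cite[Th.~3]{EG}. Hence $\CH^2(V^s/G) \ne 0$.

Suppose that $\mathbb{A}^m \to \Spec k[V]^G$ is finite and surjective, and let
$Y$ be the preimage of $V^s/G$. Then $Y$ is open in $\mathbb{A}^m$, so
$\CH^2(Y) = 0$. But push-forward along the finite surjection $Y \to V^s/G$ is
onto on rational Chow groups, a contradiction.
\end{proof}

\begin{eg}[the number 3 is sharp]
The invariants of $\SL_2$ on $2$-by-$3$ matrices form a polynomial ring on the
three minors. The non-stable matrices are those of rank at most 1, and they
have codimension 2.
\end{eg}

\section{Polynomial invariants occur only in bounded dimension}

The following extends Popov's bound on the dimension to prime characteristic.
The module $V$ need not be irreducible, or even semisimple.

\begin{thm}\label{bound}
Let $G$ be simple and let $p$ be arbitrary. If $k[V]^G$ is a polynomial ring,
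then
\[
\dim V/V^G \le 3\ell\,(|\Phi^+| + 2).
\]
\end{thm}

\begin{proof}
By Lemma \ref{codim} and Theorem \ref{obstruction}, there is an $x$ with
$N(V) \le |\Phi^+| + 2$. As $W$ acts irreducibly, 0 is interior to the convex
hull of $Wx$. By Steinitz's theorem (see \cite{DGK}), it is interior to the
convex hull of at most $2\ell$ points of $Wx$. Every nonzero weight is positive
for one of these points, and $N(V)$ is the same for all of them. Therefore
\[
\dim V/V^T \le 2\ell\,(|\Phi^+| + 2).
\]
For $v \in V^T$ and $\alpha \in \Phi^+$, write
$u_\alpha(t)v = v + \sum_{i \ge 1} t^i v_{\alpha,i}$, where $u_\alpha$
parametrizes the root subgroup and $v_{\alpha,i}$ has weight $i\alpha$. If all
the $v_{\alpha,i}$ vanish, then $v$ is fixed by a Borel subgroup, hence by $G$.
So $V^T/V^G$ embeds in the sum of the weight spaces $V_{i\alpha}$. As $i\alpha$
and $-i\alpha$ have the same multiplicity, that sum has dimension at most
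$\frac12 \dim V/V^T$.
\end{proof}

\section{Counting signed sums}

This section is elementary. Let $x = (x_1, \ldots, x_n) \ne 0$, and let $j$ be
the number of its nonzero coordinates. Let $d$ be the number of positive
vectors among the $\pm e_a \pm e_b$ with $a<b$. Then $r = d + j$ in types $B_n$
and $C_n$, and $r = d$ in type $D_n$. Moreover,
\begin{equation}\label{d.bound}
\tbinom{j}{2} + 2j(n-j) \le d \le n(n-1).
\end{equation}

Consider the sums $\pm a_1 \pm \cdots \pm a_m$, where $i \ge 1$ of the real
numbers $a_1, \ldots, a_m$ are nonzero. By the Littlewood--Offord lemma of
Erd\H{o}s \cite{Erdos}, the proportion of these sums that vanish is at most
$2^{-i}\binom{i}{\lfloor i/2 \rfloor}$. By symmetry,
\begin{equation}\label{LO}
\text{at least $1/4$ of the sums are positive, and at least $5/16$ if $i \ge 3$.}
\end{equation}

For $(a,b,c) \ne 0$, write $t(a,b,c)$ for the number of positive sums
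$\pm a \pm b \pm c$. If $abc \ne 0$, then $t \ge 3$. If one entry is zero and
the other two have the same absolute value, then $t = 2$. In the remaining
cases $t = 4$. Put $t(0,0,0) = 0$ and
\[
\tau := \sum_{a<b<c} t(x_a, x_b, x_c).
\]
This is the number of positive vectors among the $\pm e_a \pm e_b \pm e_c$.

\begin{lem}\label{tau}
If $n \ge 5$, then $\tau \ge d + 3$. If $n = 4$, then $\tau + j \ge d + 3$.
\end{lem}

\begin{proof}
For a triple of indices, let $\rho \le 6$ be the number of positive vectors
$\pm e_a \pm e_b$ supported on it. When $t = 2$ we have $\rho = 5$. So
$t \ge 2\rho/5$ for every triple, strictly whenever $t \ge 3$, and for
$n \ge 4$ some triple has $t \ge 3$. Summing over triples gives
\[
\tau > \tfrac25 (n-2)\, d.
\]
For $n \ge 5$, this gives $\tau - d > d/5$, which suffices if $d \ge 10$. By
\eqref{d.bound}, the only other case is $n = 5$, $j = 1$, where $\tau = 24$ and
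$d = 8$.

Now let $n = 4$. Let $c$ be the contribution to $d$ of the pairs of nonzero
coordinates, each of which contributes 1 or 2. If $j = 1$, then $\tau = 12$ and
$d = 6$. If $j = 2$, then $\tau = 8 + 4c$ and $d = 8 + c$, with $c \ge 1$. If
$j = 3$, then $\tau \ge 3 + 2c$ and $d = 6 + c$, with $c \ge 3$. If $j = 4$,
then $\tau \ge 12 \ge d$. The claim holds in each case.
\end{proof}

\begin{lem}\label{even}
Let $n \ge 5$ and $0 \ne a \in \R^n$. Among the $2^{n-1}$ sums
$\sum \epsilon_i a_i$ with $\epsilon_i = \pm 1$ and $\prod \epsilon_i = 1$, the
proportion that are positive is at least $3/16$. It is at least $1/4$ if $n$ is
odd.
\end{lem}

\begin{proof}
If some $a_i$ is zero, the other signs are unconstrained and \eqref{LO}
applies. So suppose that no $a_i$ is zero. If $n$ is even, the sums are
symmetric about 0, and at most $\binom{n}{n/2} \le \frac58 \cdot 2^{n-1}$ of
them vanish. If $n$ is odd, pair each sign vector with the one obtained by
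negating its first $n-1$ signs. The two sums in a pair add up to
$2\epsilon_n a_n$, which is positive for half of the pairs.
\end{proof}

\begin{lem}\label{spin}
The half-spin modules of $D_n$ are wide for $n \ge 9$, and the spin module of
$B_n$ is wide for $n \ge 7$.
\end{lem}

\begin{proof}
The weights of these modules form a single orbit, so they do not depend on $p$.

\case{$D_n$, $n \ge 10$} By Lemma \ref{even},
$N(V) \ge 3 \cdot 2^{n-5} \ge n(n-1) + 3$.

\case{$D_9$} Here $r \le 72$. If $j \le 2$, then $N(V) \ge 64$ and $r \le 30$.
If $3 \le j \le 8$, then $N(V) \ge 80$ by \eqref{LO}. Let $j = 9$, and number
the coordinates so that $|x_9|$ is smallest. Form 128 pairs as in the proof of
Lemma \ref{even}. Each of the 64 pairs with $\epsilon_9 x_9 > 0$ contains a
positive weight. So does each of the other 64, unless
$|\sum_{i \le 8} \epsilon_i x_i| \le |x_9|$. To such a sign vector, attach the
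set of $i \le 8$ with $\epsilon_i x_i > 0$. These sets have sizes of the same
parity, so if one properly contained another, the two sums would differ by at
least $4|x_9|$. Thus they form an antichain, and by Sperner's theorem there are
at most 70 of them, making up at most 35 pairs. Hence $N(V) \ge 128 - 35 = 93$.

\case{$B_n$} The spin weights take the same values on $x$ as the half-spin
weights of $D_{n+1}$ take on $(x,0)$, and $r$ is smaller by $j$ for $B_n$ than
for $D_{n+1}$. This settles $n \ge 8$. For $n = 7$ and $j = 1$, we have
$N(V) = 64$ and $r = 13$. For $n = 7$ and $j \ge 2$, it is enough to show that
$N(V) - r \ge 1$ for a half-spin module of $D_8$.

Grade the complex Lie algebra of type $E_8$ as
$\mathfrak{g}_0 \oplus \mathfrak{g}_1$, where
$\mathfrak{g}_0 = \mathfrak{so}_{16}$ and $\mathfrak{g}_1$ is half-spin. Let
$\mathfrak{l} = \mathfrak{l}_0 \oplus \mathfrak{l}_1$ be the centralizer of
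$x$. Its center lies in $\mathfrak{l}_0$ and has some dimension $z \ge 1$. For
an involution of a semisimple Lie algebra, the dimension of the $-1$ eigenspace
exceeds that of the $+1$ eigenspace by at most the rank. Applying this to
$[\mathfrak{l},\mathfrak{l}]$ gives
$\dim \mathfrak{l}_1 - \dim \mathfrak{l}_0 \le (8 - z) - z \le 6$. Therefore
\[
2(N(V) - r) = (128 - \dim \mathfrak{l}_1) - (120 - \dim \mathfrak{l}_0) \ge 2.
\qedhere
\]
\end{proof}

\section{Exceptional groups}

In the exceptional types, the dominance order on each coset of the root lattice
begins with one of the chains below. Every other dominant weight lies above the
last term of the chain in its coset; see \cite{Stembridge}.
\[
\begin{array}{ll}
E_6: & 0 < \om_2 < \om_1 + \om_6, \qquad \om_1 < \om_5, \qquad \om_6 < \om_3 \\
E_7: & 0 < \om_1 < \om_6, \qquad \om_7 < \om_2 \\
E_8: & 0 < \om_8 < \om_1 \\
F_4: & 0 < \om_4 < \om_1 < \om_3 \\
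G_2: & 0 < \om_1 < \om_2 < 2\om_1 < \om_1 + \om_2
\end{array}
\]

\begin{prop}\label{exc}
Let $G$ be of exceptional type, with $p$ not small. If $\la \ne 0$ is restricted
and is neither minuscule nor a root, then $V = L(\la)$ is wide.
\end{prop}

\begin{proof}
We use \eqref{premet} throughout. When $\la$ is in the root lattice, all roots
are weights of $V$. In that case we need only find three more positive weights,
counted with multiplicity.

\case{$E_6$, $E_7$, $E_8$, with $\la$ in the root lattice} Every sum of two
orthogonal roots is a weight. Let $\beta$ be a root of positive value. There
are at least 15 pairs $\pm\gamma$ of roots orthogonal to $\beta$, and for each
pair one of $\beta \pm \gamma$ is positive.

\case{$F_4$} The orbit of $\om_3$ contains all the vectors
$\pm e_a \pm e_b \pm e_c$ in $\R^4$, and $\tau \ge 6$.

\case{$G_2$} At least two short roots are positive, and so are their doubles,
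which are weights of $V$. If $\la = 2\om_1$, then the short roots have
multiplicity 2 by \eqref{dims}. Otherwise $V$ has the 12 weights conjugate to
$\om_1 + \om_2$, at least five of which are positive.

\case{$E_7$, with $\la \ge \om_2$} Choose a root $\alpha$ of nonzero value. In
the orbit of $\om_2$, there are 32 weights with $\pair{\mu,\alpha^\vee} = 2$ and
160 with $\pair{\mu,\alpha^\vee} = 1$. Such a $\mu$ and its reflection
$s_\alpha\mu$ have different values, so at least 192 weights have nonzero
value. As $-1 \in W$, we get $N(V) \ge 96$, while $r \le 63$.

\case{$E_6$, with $\la \ge \om_5$ or $\la \ge \om_3$} Let $O$ be the orbit of
$\om_5$ or $\om_3$ respectively; it has 216 elements. Choose three mutually
orthogonal subsystems of type $A_2$. Let $P_1, P_2, P_3$ be the planes they
span, and let $w_1, w_2, w_3 \in W$ be rotations of order 3 in these planes.
The element $w = w_1 w_2 w_3$ satisfies $1 + w + w^2 = 0$, so it splits $O$
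into 72 triples with sum zero. Such a triple contains a positive weight unless
it lies in the $w$-invariant subspace $H := x^\perp \cap (wx)^\perp$.

We may assume that $x$ is not zero on $P_1$. Then $H \cap P_1 = 0$, so each
orbit of $w_1$ meets $H$ at most once. The weights of $O$ fixed by $w_1$ have
squared length $\frac23 + \frac83$ in $P_2 \oplus P_3$, and there are 18 of
them. Hence $|O \cap H| \le 18 + 198/3 = 84$. It follows that
$N(V) \ge (216 - 84)/3 = 44$, while $r \le 36$.
\end{proof}

\section{Classical groups}

We write weights in the usual coordinates and omit trailing zeros. The
inequalities between dominant weights used below are checked by comparing
partial sums.

\begin{prop}\label{cla}
Let $G$ have type $B_n$ with $n \ge 2$, $C_n$ with $n \ge 3$, or $D_n$ with
$n \ge 4$, and suppose that $p$ is not small. If $\la \ne 0$ is restricted and
is not in Table \ref{small} or Table \ref{large} up to a graph automorphism,
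then $V = L(\la)$ is wide.
\end{prop}

\begin{table}[hbt]
\centering
\begin{tabular}{cl}
$G$ & $\la$ \\ \hline
all types & the highest root, the highest short root \\
$B_n$ ($n \le 6$), $D_n$ ($n \le 7$) & $\om_n$ \\
$C_n$, $D_n$, $E_6$ & $\om_1$ \\
$C_3$ & $\om_3$ \\
$E_7$ & $\om_7$
\end{tabular}
\medskip
\caption{Exceptions with $\dim L(\la) \le \dim G$}\label{small}

\begin{tabular}{ccc}
$G$ & $\la$ & $p$ \\ \hline
$B_n$, $D_n$ & $2\om_1$ & $\ne 2$ \\
$C_4$ & $\om_4$ & $\ne 2$ \\
$D_8$ & $\om_8$ & all \\
$B_2$ & $\om_1 + \om_2$ & 5 \\
$C_4$ & $\om_3$ & 3
\end{tabular}
\medskip
\caption{Exceptions with $\dim L(\la) > \dim G$}\label{large}
\end{table}

\begin{proof}
Again we use \eqref{premet}. Spin and half-spin modules are covered by Lemma
\ref{spin}, so we set them aside.

\case{$B_n$, integer coordinates} The coordinates of $\la$ add up to at least
3, and all roots are weights of $V$. We need three more positive weights.

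If $n = 2$, then $\la \ge (2,1)$. The orbit of $(2,1)$ has eight elements, at
least three of them positive. If $n \ge 3$, then $\la \ge (1,1,1)$, which
supplies $\tau$ positive weights. For $n \ge 4$ we have $\tau \ge 6$. For
$n = 3$ we have $\tau \ge 2$, and there is a third weight for the following
reason. Either $\la \ge (2)$, so that the $\pm 2e_a$ are weights, or
$\la = (1,1,1)$. In the latter case $V$ is the third exterior power of the
natural module by \eqref{dims}, and the $\pm e_a$ have multiplicity 2.

\case{$B_n$, half-integer coordinates} Here
$\la \ge (\frac32, \frac12, \ldots, \frac12)$. So the weights of $V$ include
$n+1$ full families of $2^n$ sign changes: one for each position of the entry
$\frac32$, and the spin weights. If $n \ge 4$, then \eqref{LO} gives
$N(V) \ge (n+1)2^{n-2} \ge n^2 + 3$. If $n = 3$, then
\[
N(V) \ge t(3x_1,x_2,x_3) + t(x_1,3x_2,x_3) + t(x_1,x_2,3x_3) + t(x_1,x_2,x_3).
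\]
If $j = 3$, each term is at least 3. If $j \le 2$, at most two terms equal 2
and the others equal 4. So $N(V) \ge 12 \ge r + 3$.

Let $n = 2$. Either $\la \ge (\frac32,\frac32)$, or
$\la = (\frac32,\frac12)$ with $p \ne 5$, in which case the spin weights have
multiplicity 2 by \eqref{dims}. In both cases $N(V) \ge a + 2b$, where $a$ and
$b$ count the positive weights in the orbits of $(\frac32,\frac12)$ and
$(\frac12,\frac12)$. If $|x_1| = |x_2|$, then $(a,b,r) = (4,1,3)$. Otherwise
$a \ge 3$, $b = 2$ and $r \le 4$.

\case{$C_n$, even coordinate sum} The sum is at least 4. If the first
coordinate of $\la$ is at least 2, then $\la \ge (2,1,1)$. All roots are then
weights, and the orbit of $(2,1,1)$ supplies at least six more positive ones.
Otherwise $\la \ge (1,1,1,1)$ and $n \ge 5$. Then the short roots are weights,
and \eqref{LO} gives
\[
N(V) \ge d + 4\tbinom{n-1}{3} \ge d + j + 3.
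\]

\case{$C_n$, odd coordinate sum} Here $\la \ge (1,1,1) \ge (1)$, and these two
orbits supply $\tau + j$ positive weights. For $n \ge 5$ this is enough by
Lemma \ref{tau}.

For $n = 4$ the same lemma shows that it suffices to find $j$ more. If
$\la = (1,1,1)$, then $p \ne 3$, and the $\pm e_a$ have multiplicity 2 by
\eqref{dims}. Otherwise $\la \ge (2,1)$, and the orbit of $(2,1)$ has at least
$j$ positive elements.

For $n = 3$ we have $\la \ge (2,1)$. If $j = 1$, then $r = 5$ and
$N(V) \ge 8 + 4 + 1$. If $j \ge 2$, then each of the six families
$\pm 2e_a \pm e_b$ has two positive members, except that it has one when
$2|x_a| = |x_b|$. This exception occurs at most three times. So
$N(V) \ge 9 + \tau + j \ge 13$, while $r \le 9$.

\case{$D_n$, integer coordinates} If the coordinate sum is odd, then
$\la \ge (1,1,1)$, and $N(V) \ge \tau + j \ge r + 3$ by Lemma \ref{tau}. If the
sum is even, then all roots are weights. In addition, $\la \ge (1,1,1,1)$ if
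$n \ge 5$, and $\la \ge (2,1,1)$ if $n = 4$. By \eqref{LO}, each of these orbits
has at least four positive elements.

\case{$D_n$, half-integer coordinates} For $n = 4$, triality reduces this to the
previous case. For $n \ge 5$ we have
$\la \ge (\frac32, \frac12, \ldots, \frac12, \pm\frac12)$. So the weights
include $n + 1$ orbits under even sign changes, each of size $2^{n-1}$. Lemma
\ref{even} gives $N(V) \ge 24$ for $n = 5$, and
$N(V) \ge 3(n+1)2^{n-5}$ for $n \ge 6$. In each case $N(V) \ge n(n-1) + 3$.
\end{proof}

\section{Tensor decomposable modules}

\begin{prop}\label{tensor}
Let $G$ be simple and not of type $A$, with $p > 0$ not small. If the Steinberg
decomposition of an irreducible module $V$ has at least two nontrivial factors,
then $V$ is wide.
\end{prop}

\begin{proof}
Write $V = L(\la_1)^{[q_1]} \ot L(\la_2)^{[q_2]} \ot V'$, where the $\la_i$ are
nonzero and restricted, and $q_1 \ne q_2$ are powers of $p$. By \eqref{premet},
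the weights of $L(\la_i)$ include an orbit $O_i$ that is minuscule or consists
of the short roots. (In the simply laced types, all roots count as short.)
Give a pair $(\mu,\nu) \in O_1 \times O_2$ the value of $q_1\mu + q_2\nu$. Some
weight of $V'$ has nonnegative value, so $N(V)$ is at least the number of
positive pairs. Up to exchanging $O_1$ and $O_2$, the following cases are
exhaustive.

\case{$O_1$ is the set of short roots, in type $C$, $D$ or $E$} At least three
members of $O_2$ have nonnegative value. This is clear if $O_2 = -O_2$.
Otherwise it follows from Lemma \ref{even} in type $D$, and from the triples in
the proof of Proposition \ref{exc} in type $E_6$. In types $D$ and $E$ we get
$N(V) \ge 3r \ge r + 3$. In type $C$ we get $N(V) \ge 3d \ge d + j + 3$,
because $d \ge \max(j,3)$ by \eqref{d.bound}.

\case{The remaining cases in exceptional types} In types $E_6$, $E_7$ and $F_4$,
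both orbits have 27, 56 and 24 elements respectively. Choose a long root
$\alpha$ of nonzero value. The reflection $s_\alpha$ interchanges 6, 12 and 6
pairs of elements of $O_1$, and two interchanged weights have different values.
So at least 162, 672 and 144 members of $O_1 \times O_2$ have nonzero value. In
types $E_7$ and $F_4$, half of these are positive. In type $E_6$, the element
$w$ above shows that there are at least a third as many positive pairs. Thus
$N(V)$ is at least 54, 336 and 72, while $r$ is at most 36, 63 and 24.

In type $G_2$, an affine line contains at most two short roots. So at least 24
pairs have nonzero value, and $N(V) \ge 12 \ge r + 3$.

\case{$O_1 = O_2 = \{\pm e_a\}$, with $n \ge 3$} Let $m(y)$ be the number of
elements of $O_1$ of value $y$. By the Cauchy--Schwarz inequality, at most
$\sum m(y)^2$ pairs have value zero. Hence
\[
N(V) \ge \tfrac12\Bigl(4n^2 - \sum m(y)^2\Bigr).
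\]
The right side counts the two-element subsets of $O_1$ whose members have
different values, so it equals $2d + j$. This is at least $r + 3$, as $d \ge 3$.

\case{$B_n$ with $n \ge 3$, and $O_1$ is the spin orbit} Changing the sign of a
coordinate of $\mu$ at which $x$ is nonzero changes the value. So at least half
of all pairs have nonzero value, and
$N(V) \ge 2^{n-2}|O_2| \ge n2^{n-1} \ge n^2 + 3$.

\case{$D_n$ with $n \ge 5$, and $O_1$ is half-spin, $O_2$ minuscule} Fix
$\mu \in O_1$. The group of even sign changes acts freely on $O_1 \times O_2$,
with orbit representatives $(\mu,\nu)$ for $\nu \in O_2$. The values on one
orbit are the sums in Lemma \ref{even}, with $a_i = (q_1\mu_i + q_2\nu_i)x_i$.
As $q_1 \ne q_2$, the factor $q_1\mu_i + q_2\nu_i$ can vanish only when
$\nu = \pm e_i$, and then only for one choice of sign. So $a = 0$ for at most
one $\nu$. Therefore $N(V) \ge 36$ for $n = 5$, and
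$N(V) \ge 3(2n-1)2^{n-5}$ for $n \ge 6$. Both bounds are at least
$n(n-1) + 3$.

\case{$D_4$, with both orbits minuscule} By triality and an earlier case, we may
assume that $O_1 = \{\pm e_a\}$ and $O_2$ is half-spin. If $j \ge 2$, no value
is taken more than four times on $O_1$. If $j = 1$, the same is true of $O_2$.
So at most 32 of the 64 pairs have value zero, and $N(V) \ge 16 \ge r + 3$.

\case{$B_2$} Each $O_i$ is a square, on which $x$ takes the values
$\pm a_i, \pm b_i$ with $a_i \ge b_i \ge 0$. Suppose first that $x$ is regular,
so that $r = 4$ and $a_i > b_i > 0$. The sets $\{q_1a_1, q_1b_1\}$ and
$\{q_2a_2, q_2b_2\}$ are different, since otherwise comparing sums of squares
would give $(q_1/q_2)^2 \in \{\frac12, 1, 2\}$. So at most two of the 16 pairs
have value zero, and $N(V) \ge 7$.

If $x$ is not regular, then $r = 3$. One of the two minimal orbits of $B_2$ has
values $\pm a, 0, 0$, and the other has values $\pm b, \pm b$, with $ab \ne 0$.
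As $q_1 \ne q_2$, at most four pairs have value zero, whether or not
$O_1 = O_2$. So $N(V) \ge 6$.
\end{proof}

\section{Main theorem}

\begin{thm}\label{MT}
Let $G$ be a simple algebraic group not of type $A$, over an algebraically
closed field $k$ whose characteristic is not small for $G$. Let $V$ be a
nontrivial irreducible $G$-module. If $k[V]^G$ is a polynomial ring, then up to
a Frobenius twist and a graph automorphism, $V$ is a module $L(\la)$ from Table
\ref{small} or Table \ref{large}.

For every other nontrivial irreducible $V$, the non-stable vectors have
codimension at least $3$, and $\Spec k[V]^G$ is not the image of an affine
space under a finite morphism.
\end{thm}

\begin{proof}
Frobenius twists and graph automorphisms do not affect wideness. By Steinberg's
tensor product theorem and Propositions \ref{exc}, \ref{cla} and \ref{tensor},
every $V$ outside the tables is wide. Now apply Lemma \ref{codim} and Theorem
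\ref{obstruction}.
\end{proof}

The proof makes no use of the classification of generic stabilizers. Comparing
the two results gives the form in which the theorem of Kac, Popov and Vinberg
is usually remembered.

\begin{cor}
Under the hypotheses of Theorem \ref{MT}, suppose that $k[V]^G$ is a polynomial
ring. Then the image of $G$ in $\SL(V)$ does not act generically freely: the
stabilizer of a generic vector is a nontrivial group scheme.
\end{cor}

\begin{proof}
A module in Table \ref{small} either has dimension less than $\dim G$ or is the
adjoint module, so its generic stabilizer has positive dimension. For the
modules in Table \ref{large}, the generic stabilizer is nontrivial by
\cite[Th.~1.2]{GG22}. That theorem combines the results on groups of points in
\cite{GL} with those on Lie algebras in \cite{GG20}.
\end{proof}

\begin{cor}
Let $G$ have type $E_8$, in any characteristic, and let $V$ be a nontrivial
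irreducible module. If $k[V]^G$ is a polynomial ring, then $V$ is a Frobenius
twist of the $248$-dimensional module. The converse holds if $p = 0$ or $p > 5$.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{MT}. The second follows from Chevalley
restriction and Demazure's theorem, as in \cite[\S6]{GG15}.
\end{proof}

\section{What remains}\label{remain.sec}

Theorem \ref{MT} is a necessary condition. We have not decided, in each
characteristic, which modules in the two tables really have polynomial
invariants.

In small characteristic the statement \eqref{premet} fails, so the counting
would have to be redone with the true weights. Theorems \ref{obstruction} and
\ref{bound} remain valid there.

Type $A$ needs more than a longer count, for two reasons. First, Lemma
\ref{codim} is too crude. Take $\wedge^3 k^n$, and an $x$ with one large
positive coordinate and the others distinct and nearly equal. Then
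$N(V) = \binom{n-1}{2}$, which is less than $r = \binom{n}{2}$. One would have
to use the full stabilizer of the subspace $U_x$ instead. Second, the converse
of Theorem \ref{obstruction} is false: the non-stable complex binary quintics
have codimension 2, yet their invariants are not a polynomial ring. Such
modules need a separate argument using finite stabilizers.

\end{document}
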